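\documentclass[11pt]{article}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Eb}{\overline{\mathbb{E}}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bX}{\boldsymbol{X}}
\newcommand{\bXk}{\tilde{\boldsymbol{X}}}
\newcommand{\Sh}{\hat S}
\newcommand{\Ho}{\mathcal{H}_0}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\FDR}{\mathrm{FDR}}
\newcommand{\Pow}{\mathrm{Pow}}
\newcommand{\OPT}{\mathrm{OPT}}
\DeclareMathOperator*{\avg}{avg}

\title{Assaying the Gold:\\ Knockoffs without a Model for $X$}
\author{Claude}
\date{Autonomous unpublished manuscript}

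\begin{document}
\maketitle

\begin{abstract}
Model-X knockoffs control the false discovery rate (FDR) in any dimension, provided that the distribution of the covariates is known. We show that this distribution need not be known, modeled or even estimable, and we determine the price of doing without it. Suppose that $n$ labeled and $N$ unlabeled observations come from an \emph{arbitrary} covariate distribution, and that the conditional law of the response has a description of length $\ell$, which may far exceed $n$. The price is governed by one number, $\Delta\approx n\ell/(n+N)$. We first give a test of a knockoff matrix that exact knockoffs pass with high probability, and that bounds the error of the filter whenever it is passed. This makes any knockoff filter doubly robust. We then construct a procedure with finite-sample FDR control at level $q$ for every covariate distribution. It makes at least $T-4\sqrt{T\Delta/q}$ true discoveries on average, where $T$ is the number made by the best knockoff filter that knows the distribution. The number of observations required therefore \emph{falls} as the number of discoveries grows. For $s$-sparse logistic regression it is of order $ns\log(p)/T$, and we prove a matching lower bound. Competing with general model-X procedures can take $T$ times as many. Our procedures cost about as much as an exhaustive search over responses, and polynomial time is impossible in general if one-way functions exist.

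\smallskip
\noindent\textbf{Keywords.} False discovery rate, knockoff filter, double robustness, unlabeled data, conditional independence, index of resolvability, logistic regression
\end{abstract}

\section{Introduction}

\subsection{Assaying the gold}

A biobank stores the genotypes of half a million people, and an expensive trait has been measured on a few thousand of them. A hospital keeps records on all of its patients and follows up on a sample. A company logs the behavior of every user and surveys a small fraction. In each case one would like to know which of the many covariates $X_1,\dots,X_p$ matter for the response $Y$. In each case, too, there is plenty of data on $X$ and no model for it that deserves to be believed.

The model-X knockoffs of \citet{CFJL} solve this selection problem with finite-sample FDR control when the law $P$ of $X$ is known. Those authors point to unlabeled data as one reason to grant the assumption, and they list a theory of robustness among their open problems. Ten years later, a survey of high-dimensional statistics still highlights the question of whether knockoffs can control the FDR when $P$ is unknown but the response model is correct \citep[Section 6.1]{Maleki}.

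The obvious route is to estimate $P$ and plug it in. Without a model this route is closed, since an arbitrary distribution on $\{0,1\}^p$ cannot be learned from fewer than exponentially many rows. Nor can all assumptions be dropped, since conditional independence is then untestable \citep{SP}. We therefore leave $P$ completely free, ask only that the response be of limited complexity, and pose the question: \emph{how many unlabeled rows are as good as knowing $P$?}

\subsection{A first look at the results}

Our starting point is that knockoffs are much easier to check than to learn. One cannot verify that a matrix is exchangeable with the design. One can verify, from the covariates alone, the consequence of exchangeability that the filter needs. We call this check the \emph{assay}.

For now let the law of $Y$ given $X$ belong to a family $\cF$ with $e^{\ell}$ members; infinite families and approximation error are handled below. We allow $\ell\gg n$, so the labels may be far too few to learn the response. Up to a factor of two and a logarithmic term, put
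\[
\Delta=\frac{n\,\ell}{n+N}.
\]
\begin{itemize}
\item \emph{Double robustness.} Exact knockoffs pass the assay with high probability. Any matrix that passes, however it was built from the covariates, has FDR at most $(\sqrt q+\sqrt{2\Delta/r_0})^2$ when only lists of at least $r_0$ discoveries are reported. This holds for every $P$ and every feature statistic (Theorem~\ref{thm:assay}). Without knowing $P$, one can find a matrix that passes and is essentially as powerful as the best exact knockoffs (Theorem~\ref{thm:construct}).
\item \emph{Exact control at nearly oracle power.} One procedure has $\FDR\le q$ for all $P$ and all responses in $\cF$, and its expected number of true discoveries is at least
\begin{equation}\label{eq:intro}
T-4\sqrt{T\Delta/q}.
\end{equation}
Here $T$ is the same quantity for the best knockoff filter designed with knowledge of $P$. Power is averaged over any prior the analyst chooses, and validity does not depend on that prior (Theorem~\ref{thm:main}).
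\item \emph{Optimality.} By \eqref{eq:intro}, order $n\ell/T$ rows replace knowledge of $P$. No procedure can manage with fewer, even in sparse logistic regression (Theorem~\ref{thm:lower}). The square root in \eqref{eq:intro} cannot be improved in general (Proposition~\ref{prop:sqrt}).
\item \emph{Knockoffs are special.} To compete with every model-X procedure, including those based on conditional randomization, order $n\ell$ rows are sufficient and can be necessary, however large $T$ is (Theorems~\ref{thm:main} and \ref{thm:lower}).
\end{itemize}
The ratio of unlabeled to labeled rows is thus set by the description length \emph{per discovery}. If knockoffs would find a constant fraction of the signals in a sparse logistic model, order $n\log p$ rows suffice, whatever the sparsity and however the covariates depend on one another.

These results describe what is statistically possible. The running time of the procedure behind \eqref{eq:intro} is polynomial in $|\cF|$, like that of best subset selection (Proposition~\ref{prop:compute}), and we do not offer a fast algorithm.

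\subsection{Relationship with work on robustness}

\paragraph{Modeling the covariates} \citet{BCS} bound the FDR of approximate knockoffs by an empirical Kullback--Leibler divergence, summed over the $n$ rows, between the true and the assumed laws of $X_j$ given $X_{-j}$. Such bounds help when these laws can be estimated. For the related guarantee of \citet{Berrett}, this typically takes a correct parametric model and many more than $n$ unlabeled rows per parameter. \citet{HJ} obtain exact control when $P$ lies in a suitable parametric family, by conditioning on a sufficient statistic.

\paragraph{Restricting the statistic} \citet{ARK} and \citet{FGLX} prove asymptotic FDR control for approximate knockoffs, including Gaussian knockoffs for non-Gaussian data. They treat particular feature statistics, under conditions on the design. Doubly robust tests of one hypothesis \citep{SP,Niu} are asymptotically valid when the product of two regression errors is small enough.

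To our knowledge, no earlier result gives finite-sample FDR control together with a comparison to model-X power uniformly over all covariate distributions.

\subsection{Relationship with calibration by simulation}

Trying out knockoffs on synthetic responses and a real design is an established diagnostic \citep{CFJL,RSC}. The closest work to ours in this respect is that of \citet{Pan}, who calibrate p-values against the worst response in a class. Their calibration is defined by an expectation under $P$, which they approximate by the bootstrap. We show that a check of this kind can be made exact, and we determine when it can be passed without losing power.

Several ingredients are borrowed. Stacking labeled and unlabeled rows before building knockoffs appears in \citet{HJ}, and conditioning on the stack is the transductive viewpoint of \citet{Vapnik}. Replacing an assumption by a test that is complete and sound is the program of testable learning \citep{RV}; \citet{DP} study such certificates for classification. We use the blocking argument of \citet{Hoeffding} and the index of resolvability of \citet{BarronCover}. Lemma~\ref{lem:exp} extends the supermartingale of \citet{BC}, and is related to the exponential tail bounds of \citet{KR}.

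\subsection{Outline of the paper}
\begin{itemize}
\item Section~\ref{sec:problem} defines validity and the oracle benchmarks.
\item Section~\ref{sec:method} introduces the assay and uses it to construct knockoffs.
\item Section~\ref{sec:exact} obtains exact FDR control and proves \eqref{eq:intro}.
\item Section~\ref{sec:lower} states the lower bounds, which are proved in the appendices.
\item Section~\ref{sec:discussion} discusses limitations and open questions.
\end{itemize}

\section{Problem statement}\label{sec:problem}

We observe $n$ independent copies of $(X,Y)$ and $N\ge0$ further independent copies of $X$. The vector $X$ has law $P$ on $\cX=\cX_1\times\dots\times\cX_p$, with $p\ge3$. Given $X=x$, the response has law $K(\cdot\mid x)$, and we call $K$ the \emph{mechanism}. All variables take finitely many values. This spares us questions of measurability and of the existence of maximizers, and no bound in our theorems depends on the number of values. Throughout,
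\[
M=n+N,\qquad k=\lfloor M/n\rfloor,\qquad\text{so that}\quad 1/k\le 2n/M .
\]

\begin{definition}
Variable $j$ is null for $K$ if $K(\cdot\mid x)$ does not depend on $x_j$. The set of nulls is $\Ho(K)$.
\end{definition}

When $P$ has full support, $j$ is null exactly when $Y$ and $X_j$ are independent given $X_{-j}$, which is the usual definition. When $P$ is degenerate, a variable that enters the mechanism remains non-null even if the others determine it.

For a selected set $\Sh$ write $R=|\Sh|$ and $V=|\Sh\cap\Ho(K)|$. Then $\FDR=\E[V/R]$, with $0/0=0$. Procedures may be randomized, and the level $q\in(0,1)$ is fixed.

\begin{definition}
A procedure is valid over a family $\cF$ of mechanisms if $\FDR\le q$ for every $P$ and every $K\in\cF$.
\end{definition}

To measure power, fix any distribution $\pi$ on mechanisms, for instance a point mass, and put
\[
\Pow(P)=\int\E_{P,K}[R-V]\,d\pi(K).
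\]

We recall the knockoff filter. \emph{Exact knockoffs} for $P$ are drawn independently for each row, without using the response, so that the law of $(X,\tilde X)$ is invariant under swapping $X_j$ with $\tilde X_j$ for each $j$. A feature statistic $w$ maps the labeled rows, their knockoffs and the responses $y$ to $W\in\mathbb R^p$. Swapping the $j$th column with its knockoff must change the sign of $W_j$ and nothing else. The filter, which for us always means knockoff+, selects $\Sh=\{j:W_j\ge t^*\}$, where $t^*$ is the least nonzero $t\in\{|W_1|,\dots,|W_p|\}$ with
\begin{equation}\label{eq:threshold}
1+\#\{j:W_j\le-t\}\le q\,\#\{j:W_j\ge t\},
\end{equation}
and $t^*=\infty$ if there is none. We compare against three oracles, all of which know $P$ and $\pi$:
\begin{itemize}
\item $T_w(P)$ is the supremum of the power of the filter with statistic $w$, over all exact knockoffs for $P$;
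\item $T(P)=\sup_wT_w(P)$ is the power of the best knockoff filter;
\item $T^{\rm MX}(P)$ is the supremum of the power over all procedures, based on the labeled data, that have $\FDR\le q$ under $(P,K)$ for every mechanism $K$.
\end{itemize}

Shuffle the $M$ covariate rows uniformly at random, and call the resulting matrix $\bX$ the \emph{pool}. Let $I=(I_1,\dots,I_n)$ be the positions of the labeled rows. An object is \emph{built from the pool} if it depends only on $\bX$ and on independent randomness, and so not on $I$ or $y$. With the pool and all such objects held fixed, let $\Eb_K$ denote the expectation when $I$ is a uniform ordered $n$-tuple of distinct indices and $y\sim K(\cdot\mid\bX_I)$, independently across rows. Computing $\Eb_K$ requires no knowledge of $P$.

\begin{lemma}\label{lem:pool}
For every $P$ and $K$, the conditional expectation given the pool and the objects built from it is $\Eb_K$.
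\end{lemma}
\begin{proof}
For each value of the shuffling permutation, $\bX$ has law $P^M$. So the permutation is independent of $\bX$, and $I$ is uniform given $\bX$. Given $(\bX,I)$, the responses have law $K(\cdot\mid\bX_I)$.
\end{proof}

\section{Methodology}\label{sec:method}

\subsection{An exponential inequality for the knockoff filter}

We first strengthen the usual FDR theorem, which is recovered from the next lemma by applying Jensen's inequality and letting $r\to0$.

\begin{lemma}\label{lem:exp}
With exact knockoffs, for every mechanism, every feature statistic and every $r>0$,
\[
\E\exp\Big\{\frac r2\Big(\frac V{R+r}-q\Big)\Big\}\le1 .
\]
\end{lemma}

\begin{proof}
Swapping null columns with their knockoffs preserves the joint law of the data. Hence, given $|W|$ and the non-null entries of $W$, the signs of the nonzero null entries are independent and fair \citep[Lemmas 3.2 and 3.3]{CFJL}. We condition in this way. Order these $m_0$ entries by decreasing magnitude, breaking ties by index. Let $v_i$ and $u_i$ count the positive and the negative signs among the first $i$, and let $\iota$ be the number of them with magnitude at least $t^*$.

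\emph{Step 1: a family of supermartingales.} Let $\mathcal G_i$ be generated by $v_i$ and the signs after the $i$th. If $t$ is at most the $i$th magnitude, then \eqref{eq:threshold} depends on the first $i$ signs only through $v_i$. So $\{\iota\ge i\}\in\mathcal G_i$, and $\iota$ is a stopping time as $i$ runs backward from $m_0$. For an integer $l\ge0$ put
\[
D_i^{(l)}=\binom{v_i}{l}\Big/\binom{u_i+l}{l}.
\]
Given $\mathcal G_i$, the $i$th sign is positive with probability $v_i/i$. Therefore
\[
\E\big[D_{i-1}^{(l)}\mid\mathcal G_i\big]=D_i^{(l)}\,\frac{(v_i-l)+(u_i+l)\mathbf 1\{u_i\ge1\}}{i}\le D_i^{(l)} .
\]
Also $\E D_{m_0}^{(l)}=2^{-m_0}\sum_{v=l}^{m_0}\binom{m_0}{v-l}\le1$. Optional stopping gives $\E D_\iota^{(l)}\le1$.

\emph{Step 2: a geometric mixture.} Let $\mu>0$ and $z=\mu/(1+\mu)$. We claim that for all integers $u,v\ge0$,
\begin{equation}\label{eq:mix}
\sum_{l\ge0}(1-z)z^l\,\binom vl\Big/\binom{u+l}l\ \ge\ \exp\Big\{\frac{\mu v}{u+1+2\mu}-\mu\Big\}.
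\end{equation}
Let $\zeta\sim\mathrm{Beta}(1,u)$ and $\zeta'\sim\mathrm{Beta}(1,u/(1+\mu))$, with $\zeta=\zeta'=1$ if $u=0$. Since $\E\zeta^l=1/\binom{u+l}l$, the left side of \eqref{eq:mix} equals $\E(1+z\zeta)^v/(1+\mu)$. The divergence $\KL(\zeta'\,\|\,\zeta)$ equals $\mu-\log(1+\mu)$ if $u\ge1$, and is zero if $u=0$. We use the variational inequality
\begin{equation}\label{eq:DV}
\E_{Q'}f\le\log\E_Qe^f+\KL(Q'\,\|\,Q).
\end{equation}
It shows that the logarithm of the left side of \eqref{eq:mix} is at least $v\,\E\log(1+\xi)-\mu$, where $\xi=z\zeta'$. The moments of $\xi$ satisfy
\[
\E\xi=\frac{\mu}{u+1+\mu},\qquad \E\xi^2=\frac{2\mu}{u+2+2\mu}\,\E\xi\le2(\E\xi)^2 .
\]
By $\log(1+\xi)\ge\xi/(1+\xi/2)$ and the Cauchy--Schwarz inequality,
\[
\E\log(1+\xi)\ge\frac{(\E\xi)^2}{\E\xi+\E\xi^2/2}\ge\frac{\E\xi}{1+\E\xi}=\frac{\mu}{u+1+2\mu}.
\]
This proves \eqref{eq:mix}.

\emph{Step 3: conclusion.} Take $\mu=qr/2$. We have $V=v_\iota$, and $qR\ge u_\iota+1$ whenever $R>0$. Hence
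\[
\frac r2\Big(\frac V{R+r}-q\Big)=\frac{\mu V}{qR+2\mu}-\mu\le\frac{\mu v_\iota}{u_\iota+1+2\mu}-\mu .
\]
By \eqref{eq:mix} and Step 1, the exponential of the right side has mean at most $\sum_l(1-z)z^l=1$.
\end{proof}

\subsection{The assay}

Fix a \emph{dictionary}: a finite or countable list of mechanisms $K_a$, with description lengths $\ell_a$ satisfying $\sum_ae^{-\ell_a}\le1$. The true mechanism need not be on the list. For any $P$ and $K$ define
\begin{equation}\label{eq:Delta}
\Delta(P,K)=\inf_{a:\ \Ho(K_a)\supseteq\Ho(K)}\Big\{\frac{\ell_a+\log(pk)}{k}+n\,\E_P\,\KL\big(K(\cdot\mid X)\,\|\,K_a(\cdot\mid X)\big)\Big\}.
\end{equation}
For a family, put $\Delta(\cF)=\sup_{K\in\cF}\sup_P\Delta(P,K)$. The ratio $\Delta/n$ is essentially the index of resolvability at sample size $M$. It is the error with which one could estimate $K$ \emph{if all $M$ rows had been labeled}.

Next fix a score $\varphi(S,H)$, a function of two sets of variables that is nondecreasing in $H$. For the knockoff filter we choose $r>0$ and always use
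\begin{equation}\label{eq:score}
\varphi(S,H)=\frac r2\Big(\frac{|S\cap H|}{|S|+r}-q\Big).
\end{equation}

\begin{definition}
Apply a selection rule to the rows $I$ of the pool, with their knockoffs if it uses any, and to a synthetic response $y\sim K_a(\cdot\mid\bX_I)$. Let $h_a(I)=\log\E\exp\varphi(\Sh,\Ho(K_a))$, where the expectation is over $y$ and the randomness of the rule. The rule passes the assay if
\begin{equation}\label{eq:assay}
\avg_I\,h_a(I)\le\frac{\ell_a+\log(pk)}k\qquad\text{for every }a,
\end{equation}
the average being over ordered $n$-tuples of distinct indices. An $M\times p$ matrix $\bXk$ passes if the filter that uses it does.
\end{definition}

\begin{lemma}\label{lem:transfer}
\begin{enumerate}
\item[(i)] Suppose that the rows of the pool, with their knockoffs if any, are i.i.d. Suppose also that the rule is fixed in advance and satisfies $\E\exp\varphi(\Sh,\Ho(K_a))\le1$ under $(P,K_a)$ for every $a$. Then it passes with probability at least $1-1/(pk)$.
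\item[(ii)] If a rule passes on a pool with empirical distribution $\hat P$, then $\Eb_K\,\varphi(\Sh,\Ho(K))\le\Delta(\hat P,K)$ for every mechanism $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Each ordering of the pool yields $k$ disjoint consecutive blocks $I^1,\dots,I^k$ of $n$ rows. The average of $\sum_bh_a(I^b)$ over all orderings is $k\avg_Ih_a(I)$. For a fixed ordering the blocks are independent, and $\E e^{h_a(I^b)}\le1$. By convexity, $\E\exp\{k\avg_Ih_a(I)\}\le1$. By Markov's inequality, \eqref{eq:assay} fails at $a$ with probability at most $e^{-\ell_a}/(pk)$. Now sum over $a$.

(ii) Take $a$ with $\Ho(K_a)\supseteq\Ho(K)$. For each $I$, the monotonicity of $\varphi$ and \eqref{eq:DV} give
\[
\E_{y\sim K(\cdot\mid\bX_I)}\,\varphi(\Sh,\Ho(K))\le h_a(I)+\sum_{i\in I}\KL\big(K(\cdot\mid\bX_i)\,\|\,K_a(\cdot\mid\bX_i)\big).
\]
Average over $I$, apply \eqref{eq:assay}, and take the infimum over $a$.
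\end{proof}

\subsection{FDR control}

The \emph{assayed filter} takes a matrix $\bXk$ built from the pool. If $\bXk$ passes, it runs the knockoff filter on $(\bX_I,\bXk_I,y)$. Otherwise it selects nothing. The matrix may come from any source, such as a generative model trained on the pool itself.

\begin{theorem}\label{thm:assay}
Let $P$, $K$ and the feature statistic be arbitrary.
\begin{enumerate}
\item[(a)] If $\bXk$ consists of exact knockoffs for $P$, the assayed filter has $\FDR\le q$, and it agrees with the ordinary filter with probability at least $1-1/(pk)$.
\item[(b)] For every $\bXk$ built from the pool, the assayed filter satisfies
\begin{equation}\label{eq:sound}
\E\Big[\frac V{R+r}\Big]\le q+\frac{2\Delta(P,K)}r .
\end{equation}
\item[(c)] Let $\Delta\ge\Delta(P,K)$ and $r_0>0$, and take $r=\sqrt{2\Delta r_0/q}$. If the selection in (b) is reported only when $R\ge r_0$, then
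\[
\FDR\le\big(\sqrt q+\sqrt{2\Delta/r_0}\big)^2 .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Discarding a selection cannot increase $V/R$. The probability of passing is bounded by Lemmas~\ref{lem:exp} and \ref{lem:transfer}(i).

(b) If $\bXk$ passes, Lemma~\ref{lem:transfer}(ii) gives $\Eb_K[V/(R+r)]\le q+2\Delta(\hat P,K)/r$. If it fails, then $V=0$ and the same bound holds. As an infimum of affine functions, $\Delta(\cdot,K)$ satisfies $\E\Delta(\hat P,K)\le\Delta(P,K)$. Now apply Lemma~\ref{lem:pool}.

(c) When $R\ge r_0$ we have $V/R\le(1+r/r_0)\,V/(R+r)$. For the chosen $r$, the product $(1+r/r_0)(q+2\Delta/r)$ equals the stated bound.
\end{proof}

A nonempty selection always has $R\ge1/q$, so with $r_0=1/q$ nothing is withheld and $\FDR\le q(1+\sqrt{2\Delta})^2$. The main message of (c), however, is that $\Delta$ need not be small. It only has to be small compared with $q$ times the number of discoveries.

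The reason is a count of coincidences. To produce a constant excess of false discoveries in a list of length $T$, a mechanism needs luck of probability $e^{-cT}$ on a block of $n$ rows. To do so across the pool it needs luck of probability $e^{-cTk}$. Among $e^\ell$ mechanisms, none is this lucky once $Tk\gg\ell$.

\subsection{Constructing knockoffs without knowing $P$}

For $\bXk\in\cX^M$ let $G(\bXk)=\int\Eb_K[R-V]\,d\pi(K)$ be the power of the filter on the pool. Some matrix always passes, since $\bXk=\bX$ gives $W=0$ and $h_a(I)=-qr/2$.

\begin{theorem}\label{thm:construct}
Fix a feature statistic $w$, and let $\bXk$ maximize $G$ among the matrices that pass. The resulting filter obeys parts (b) and (c) of Theorem~\ref{thm:assay}, and for every $P$,
\[
\Pow(P)\ge T_w(P)-1/k .
\]
Withholding selections with $R<r_0$ lowers the power by at most $r_0$.
\end{theorem}

\begin{proof}
The matrix is built from the pool, so Theorem~\ref{thm:assay} applies. For the analysis only, draw exact knockoffs $\bXk^*$ of the pool from any sampler for $P$. Since $0\le G\le p$,
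\[
G(\bXk)\ge G(\bXk^*)-p\,\mathbf 1\{\bXk^*\text{ fails}\}.
\]
By Lemma~\ref{lem:pool}, the means of $G(\bXk)$ and $G(\bXk^*)$ are the powers of the two filters. The last term has mean at most $1/k$, by Lemmas~\ref{lem:exp} and \ref{lem:transfer}(i). Take the supremum over samplers. Finally, a withheld selection contains fewer than $r_0$ true discoveries.
\end{proof}

\subsection{How large is $\Delta$?}\label{sec:examples}

Below, $C$ is an absolute constant. A logistic mechanism has $\cX\subset[-1,1]^p$, $Y\in\{\pm1\}$ and $K(y\mid x)=\sigma(y\,\beta^\top x)$, where $\sigma(t)=1/(1+e^{-t})$. The divergence at $x$ between two such mechanisms is at most $((\beta-\beta')^\top x)^2/8$. In each example all $\ell_a$ equal the logarithm of the size of the dictionary.

\paragraph{Finite families} Using $\cF$ itself as the dictionary gives $\Delta(\cF)\le2n\log(pM|\cF|)/M$. This covers, for example, all networks of a given architecture with weights of finite precision.

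\paragraph{Sparse logistic regression} Let $\mathcal L(s,B)$, with $B\ge1$ and $1\le s\le p$, contain the logistic mechanisms with $\|\beta\|_0\le s$ and $\|\beta\|_\infty\le B$. Round each coefficient toward zero to a multiple of $1/(s\sqrt M)$. Nulls stay null, the divergence is at most $1/(8M)$, and at most $(3pBs\sqrt M)^s$ vectors result. Thus
\begin{equation}\label{eq:logistic}
\Delta(\mathcal L(s,B))\le C\,\frac{ns\log(pBM)}{M}.
\end{equation}

\paragraph{Many small effects} Let $\cF$ contain the logistic mechanisms with $\|\beta\|_1\le B$. We use Maurey's sampling argument. Let $\beta'$ be the average of $t$ independent vectors, each equal to $B\operatorname{sign}(\beta_j)e_j$ with probability $|\beta_j|/B$ and to zero otherwise. For every $P$, some realization has $\E_P((\beta'-\beta)^\top X)^2\le B^2/t$. There are at most $(2p+1)^t$ such vectors, and nulls stay null. Taking $t=\lceil B\sqrt{M/\log p}\rceil$ gives
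\[
\Delta(\cF)\le Cn\Big(B\sqrt{\frac{\log p}{M}}+\frac{\log(pM)}M\Big).
\]

\paragraph{Arbitrary interactions} Let $\cF$ contain all binary responses that depend on at most $s\ge1$ variables, each with at most $b$ levels. Round each probability to the nearest point $(i-\frac12)/M$ with $1\le i\le M$. The $\chi^2$ divergence, and hence $\KL$, is at most $1/M$. So $\Delta(\cF)\le Cn(s\log p+b^s\log M)/M$.

\section{Exact FDR control}\label{sec:exact}

\subsection{The procedure}

We now remove the inflation of the FDR altogether. Given the pool, a \emph{pool rule} $\psi$ assigns to each pair $(I,y)$ a distribution on sets of variables. Write $G(\psi)=\int\Eb_K[R-V]\,d\pi(K)$ and $F_K(\psi)=\Eb_K[V/R]$. The \emph{pooled procedure} solves the linear program
\begin{equation}\label{eq:LP}
\text{maximize}\quad G(\psi)\qquad\text{subject to}\quad F_K(\psi)\le q\ \text{ for all }K\in\cF,
\end{equation}
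and applies the solution to the actual $(I,y)$. The feasible set is compact and contains the rule that selects nothing, so the maximum $\OPT$ is attained. Optimizing a multiple test by linear programming follows \citet{Rosset}. The issue here is whether so many constraints, imposed on a random pool, leave any power.

\begin{theorem}\label{thm:main}
For every family $\cF$ and every $\pi$, the pooled procedure is valid over $\cF$. For every dictionary with $\Delta=\Delta(\cF)<\infty$ and every covariate distribution $P$, it satisfies
\begin{align}
\Pow(P)&\ge T(P)-4\sqrt{T(P)\,\Delta/q},\label{eq:mainKO}\\
\Pow(P)&\ge\big(1-2\sqrt{\Delta/q}\big)\,T^{\rm MX}(P)-\Delta.\label{eq:mainMX}
\end{align}
\end{theorem}

The procedure is not told the dictionary, $\Delta$, $T(P)$, or anything about $P$.

\begin{proof}
By Lemma~\ref{lem:pool}, the FDR is at most $q$ even conditionally on the pool, and $\Pow(P)=\E\,\OPT$. Note that $\Delta\ge1/k$, because $p\ge3$.

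For \eqref{eq:mainKO}, take any exact knockoff filter for $P$, and let $T$ be its power. It suffices to prove the bound with this $T$. We may assume $T>\Delta$, as otherwise it is trivial. Set
\[
r=\sqrt{2T\Delta/q},\qquad\theta=\frac{q}{q+2\Delta/r}.
\]
For the analysis only, draw exact knockoffs for the whole pool. Let $R$ and $V$ refer to the filter that uses them. Let $\psi$ run this filter and report its selection with probability $\theta R/(R+r)$, selecting nothing otherwise. If the knockoffs pass, Lemma~\ref{lem:transfer}(ii) gives
\[
F_K(\psi)=\theta\,\Eb_K\Big[\frac V{R+r}\Big]\le\theta\Big(q+\frac{2\Delta}r\Big)=q\qquad\text{for all }K\in\cF,
\]
so $\psi$ is feasible. Hence $\OPT\ge G(\psi)-p\,\mathbf 1\{\text{the knockoffs fail}\}$. They fail with probability at most $1/(pk)$. Moreover $(R-V)R/(R+r)\ge R-V-r$, so $\E G(\psi)\ge\theta T-r$. Therefore
\[
\Pow(P)\ge\theta T-r-\frac1k\ge T-\frac{2T\Delta}{qr}-r-\frac1k=T-\sqrt{8T\Delta/q}-\frac1k .
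\]
Since $1/k\le\Delta\le\sqrt{T\Delta/q}$ and $\sqrt8+1<4$, this proves \eqref{eq:mainKO}.

For \eqref{eq:mainMX} we may assume $\Delta\le q$. Take any procedure allowed in the definition of $T^{\rm MX}(P)$, and let $T'$ be its power. Put $\lambda=\sqrt{\Delta/q}\le1$ and use the score
\[
\varphi(S,H)=\lambda\,|S\cap H|/|S|-q(e^\lambda-1).
\]
Because $e^{\lambda x}\le1+(e^\lambda-1)x$ on $[0,1]$, FDR control implies $\E e^\varphi\le1$ under each $(P,K_a)$. By Lemma~\ref{lem:transfer} and $e^\lambda-1\le\lambda+\lambda^2$, with probability at least $1-1/(pk)$ we have
\[
\Eb_K[V/R]\le\frac{\Delta+q(e^\lambda-1)}\lambda\le q(1+2\lambda)\qquad\text{for all }K\in\cF.
\]
On this event, reporting the selection with probability $1/(1+2\lambda)$ is feasible. As before, $\Pow(P)\ge(1-2\lambda)T'-1/k$.
\end{proof}

\subsection{Computation}

The program \eqref{eq:LP} has a huge number of variables, but only $|\cF|$ FDR constraints. It can be solved through its dual, as is done for nearly optimal tests by \citet{EMW} and \citet{AF}.

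\begin{proposition}\label{prop:compute}
Let $\cF$ be finite and $\pi$ supported on $\cF$. Count an arithmetic operation, or an evaluation of or a draw from $K(\cdot\mid x)$, as one step. For $\varepsilon\in(0,1)$, there is a procedure valid over $\cF$, with power at least that of the pooled procedure minus $\varepsilon$, whose running time is polynomial in $|\cF|$, $M$, $p$, $1/q$ and $1/\varepsilon$.
\end{proposition}

\begin{proof}
Let $\Lambda=4p^2/(q\varepsilon)$. For $\lambda\in[0,\Lambda]^{\cF}$ put $L(\psi,\lambda)=G(\psi)-\sum_K\lambda_K(F_K(\psi)-q)$. A maximizer $\psi_\lambda$ of $L(\cdot,\lambda)$ selects, at $(I,y)$, the set $S$ that maximizes
\[
\sum_{K\in\cF}K(y\mid\bX_I)\Big\{\pi_K\,|S\setminus\Ho(K)|-\lambda_K\frac{|S\cap\Ho(K)|}{|S|}\Big\}.
\]
For each value of $|S|$ this is additive over variables, so sorting finds the maximum. By weak duality, $L(\psi_\lambda,\lambda)\ge\OPT$.

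Run $t$ steps of projected gradient descent on $\lambda$ with step size $\Lambda/\sqrt t$. Estimate each coordinate $q-F_K(\psi_\lambda)$ of the gradient from one simulated $(I,y)$; the estimates are unbiased and lie in $[-1,1]$. Let $\bar\psi$ be the pool rule that runs this algorithm and then applies a uniformly chosen iterate. The regret of gradient descent is at most $\sqrt t$ times the product of the diameter and the gradient bound \citep{Zinkevich}. Hence $L(\bar\psi,\lambda)\ge\OPT-\Lambda|\cF|/\sqrt t$ for every $\lambda\in[0,\Lambda]^{\cF}$.

Take $t=\lceil(2\Lambda|\cF|/\varepsilon)^2\rceil$. The choice $\lambda=0$ gives $G(\bar\psi)\ge\OPT-\varepsilon/2$. The choice $\lambda=\Lambda e_K$ gives $F_K(\bar\psi)\le q+2p/\Lambda=q(1+\varepsilon/(2p))$. Reporting the selection with probability $1/(1+\varepsilon/(2p))$ restores feasibility and costs at most $\varepsilon/2$ in power.
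\end{proof}

The unlabeled data enter this algorithm only through the multipliers $\lambda_K$. For $s$-sparse models with coefficients on a grid of polynomial size, the time is $p^{O(s)}$ up to polynomial factors.

\section{How many rows are needed?}\label{sec:lower}

Consider $\mathcal L(s,1)$, with $q$ fixed and $M$ at most polynomial in $p$. By \eqref{eq:logistic} and Theorem~\ref{thm:main}, any fixed fraction of the oracle power is attained once
\begin{equation}\label{eq:rates}
M\gtrsim\frac{ns\log p}{T(P)}\quad\text{for knockoffs},\qquad\qquad M\gtrsim ns\log p\quad\text{for all model-X procedures},
\end{equation}
provided the oracle makes at least one true discovery on average. Both rates are sharp.

\begin{theorem}\label{thm:lower}
Let $q<1/4$ and $c_q=70\log(40/q)$. Let $m$ be odd with $2/q\le m\le s\le p^{1/3}$, and let $\cX=\{-1,0,1\}^p$. Let $K_0$ be the logistic mechanism whose first $m$ coefficients are $1$ and whose others are $0$, and let $\pi$ be the point mass at $K_0$. Consider the two cases
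\[
\text{(a)}\quad\nu=c_q\,m,\qquad\qquad\text{(b)}\quad\nu=c_q .
\]
Suppose that $n\ge\nu$ and $M\le ns\log(p)/(6\nu)$. Then there is a distribution $P_0$ with $T(P_0)\ge2m/3$ in case (a), and $T^{\rm MX}(P_0)\ge2m/3$ in case (b), such that every procedure valid over $\mathcal L(s,1)$ satisfies
\[
\PP_{P_0,K_0}\{\Sh\ne\emptyset\}\le2q+p^{-1/12}.
\]
\end{theorem}

Below the rates \eqref{eq:rates}, then, the oracle can find most of the signals while every valid procedure usually finds nothing. The FDR is continuous in $P$. So the conclusion also holds if validity is required only for $P$ of full support, where our nulls are the conditional independence nulls.

Next, the loss in \eqref{eq:mainKO} has the right order as a function of $T$ and $\Delta$. A single labeled observation with a vector response is enough to show this.

\begin{proposition}\label{prop:sqrt}
For $q<1/4$ there are $c,C>0$, depending only on $q$, with the following property. Let $n=1$, $m\ge C$, $\ell\ge8m$ and $C\log m\le\ell/M\le m$. Then there are a family $\cF$ of at most $e^\ell$ mechanisms on $p=m+1$ covariates, a prior $\pi$ on $\cF$, and a distribution $P$ with $m/2\le T(P)\le m$, such that every procedure valid over $\cF$ has
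\[
\Pow(P)\le T(P)-c\sqrt{T(P)\,\ell/M}.
\]
\end{proposition}

Finally, the time in Proposition~\ref{prop:compute} cannot in general be reduced to a polynomial in $\log|\cF|$.

\begin{proposition}\label{prop:crypto}
Assume that one-way functions exist, and fix $q<1/4$, $m\ge2/q$ and $n\ge c_qm$. For each $d$ there are a family $\cF_d$ of at most $2^d+1$ mechanisms computable in time polynomial in $d$, a member $K_0$, and a distribution $P_0$, such that $T(P_0)\ge2m/3$ for the point mass at $K_0$ and the following holds. Every procedure that is valid over $\cF_d$, and whose sample size and running time are polynomial in $d$, has $\PP_{P_0,K_0}\{\Sh\neq\emptyset\}\le2q+o(1)$ as $d\to\infty$.
\end{proposition}

\section{Discussion}\label{sec:discussion}

For a response of limited complexity, knowledge of the covariate distribution can be traded for unlabeled rows at a rate that does not depend on how complicated that distribution is. The rate is especially favorable for knockoffs. Their null signs are independent, which gives Lemma~\ref{lem:exp} and lets all the discoveries share the cost of protecting against the whole family of responses.

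\paragraph{What is given up} With $P$ known, the FDR is controlled for every response. Here the guarantee weakens with the complexity of the response, and Theorem~\ref{thm:lower} shows that it must. The bound \eqref{eq:mainKO} is informative only when $T>16\Delta/q$. We also need the labeled and unlabeled rows to come from the same population, which excludes case-control sampling.

\paragraph{Open questions}
\begin{itemize}
\item \emph{For which families is the assay fast?} Proposition~\ref{prop:crypto} excludes a general algorithm, but says nothing about generalized linear models. For these, polynomial time may be available at the cost of more unlabeled rows.
\item \emph{Can the prior be removed?} Theorem~\ref{thm:assay}(a) preserves the power of a given exact sampler under every mechanism. Our constructions for unknown $P$ match the oracle on average over $\pi$. We do not know whether worst-case power over a set of alternatives can be matched at the same sample size.
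\item \emph{Do well-behaved designs need fewer rows?} In Theorem~\ref{thm:lower} the information is concentrated in a small share of the rows. When it is spread evenly, the labels rule out most mechanisms, and it may be enough to assay those that remain.
\end{itemize}

\appendix

\section{Proof of Theorem~\ref{thm:lower}}\label{app:lower}

We hide a second explanation of the response among the covariates. Hiding a sparse dependence in the design is a familiar device in lower bounds \citep{CG}. The design in case (b) is inspired by the examples of \citet{LF}.

\paragraph{The design} Call the first $m$ covariates $U$. Among the rest, form $s$ blocks $Z_{b,1},\dots,Z_{b,L}$, for $b\le s$, of length $L=\lfloor(p-m)/s\rfloor$. Since $p\ge m^3\ge729$, we have $L\ge p^{2/3}-2\ge p^{2/3}/2$.

Under $P_0$ a row is \emph{active} with probability $\omega=\nu/n$, and is zero otherwise. In an active row, one uniformly chosen block $A$ is filled with independent fair signs. Independently, $U$ is uniform on
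\[
\text{(a)}\quad\{\pm e_1,\dots,\pm e_m\},\qquad\qquad\text{(b)}\quad\Big\{u\in\{\pm1\}^m:\sum_ju_j=\pm1\Big\}.
\]
All other entries are zero. In both cases $\bar U=\sum_jU_j$ is a fair sign on active rows, and $K_0(y\mid X)=\sigma(y\bar U)$.

\paragraph{No valid procedure has power} For $\kappa\in\{1,\dots,L\}^s$, let $P_\kappa$ be the same as $P_0$, except that $Z_{A,\kappa_A}=\bar U$ on active rows. Let $K_\kappa\in\mathcal L(s,1)$ have linear predictor $\sum_bZ_{b,\kappa_b}$. On the support of $P_\kappa$, the mechanisms $K_\kappa$ and $K_0$ agree. So for one row, labeled or not, the likelihood ratio of $(P_\kappa,K_\kappa)$ to $(P_0,K_0)$ is $1+\bar UZ_{A,\kappa_A}$ if the row is active, and $1$ otherwise.

Under $P_0$, the product of the ratios for $\kappa$ and $\kappa'$ has mean $1+\omega J/s$, where $J=\#\{b:\kappa_b=\kappa'_b\}$. For independent uniform $\kappa$ and $\kappa'$ we have $J\sim\mathrm{Bin}(s,1/L)$. By assumption $e^{M\omega/s}\le p^{1/6}$. The $\chi^2$ divergence of the uniform mixture over $\kappa$ from the law of the data under $(P_0,K_0)$ therefore satisfies
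\[
1+\chi^2=\E\Big(1+\frac{\omega J}s\Big)^M\le\Big(1+\frac{e^{M\omega/s}}L\Big)^s\le\exp(2p^{-1/6})\le1+4p^{-1/6}.
\]
The total variation distance is thus at most $\frac12\sqrt{\chi^2}\le p^{-1/12}$.

Let $\rho=|\Sh\cap\{1,\dots,m\}|/|\Sh|$. The first $m$ variables are null for every $K_\kappa$, so a valid procedure has $\E\rho\le q$ under the mixture. Hence $\E\rho\le q+p^{-1/12}$ under $(P_0,K_0)$. Under $(P_0,K_0)$ we also have $\mathbf 1\{\Sh\ne\emptyset\}=\rho+V/R$ and $\E[V/R]\le q$. Adding the two bounds proves the claim.

\paragraph{The oracle in case (a)} Put $\tilde U=-U$ and copy all other covariates. A swap either does nothing to a row or reverses the fair sign of $U$, so these knockoffs are exact. Use $W_j=\frac12\sum_i(X_{ij}-\tilde X_{ij})Y_i$, which vanishes for $j>m$. For $j\le m$,
\begin{equation}\label{eq:oracle}
\PP\{W_j\le0\}\le\E e^{-W_j/2}=\Big\{1-\frac\omega m\big(1-2\sqrt{\sigma(1)\sigma(-1)}\big)\Big\}^n\le e^{-0.11c_q}\le\frac q{40}.
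\end{equation}
By Markov's inequality, with probability at least $0.9$ no more than $qm/4$ of these statistics are nonpositive. On that event at least $3m/4$ are positive. Since $1+qm/4\le q\cdot3m/4$, the filter then selects all the positive ones. Thus $T(P_0)\ge0.9\cdot3m/4\ge2m/3$.

\paragraph{The oracle in case (b)} Call a row \emph{free for $j$} if it is active and $\sum_{l\ne j}U_l=0$. This event is determined by $X_{-j}$. On it, $U_j$ is a fair sign given $X_{-j}$. For $j\le m$ put
\[
E_j=\prod_{i\le n:\ i\text{ free for }j}2\sigma(X_{ij}Y_i).
\]
Under any mechanism for which $j$ is null, $\E E_j=1$, because $\sigma(1)+\sigma(-1)=1$. Select $\{j\le m:E_j\ge2/q\}$ if this set has at least $m/2$ elements, and nothing otherwise. Then $V/R\le(q/m)\sum_{\text{null }j\le m}E_j$, so $\FDR\le q$ for every mechanism. This is the argument of \citet{WR}.

A row is free for $j$ with probability $\omega(m+1)/(2m)\ge\omega/2$, and then $U_j=\bar U$. Hence, under $K_0$,
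\[
\E E_j^{-1/2}\le\Big\{1-\frac\omega2\Big(1-\frac{\sqrt{\sigma(1)}+\sqrt{\sigma(-1)}}{\sqrt2}\Big)\Big\}^n\le e^{-\nu/70}=\frac q{40}.
\]
So $\PP\{E_j<2/q\}\le\sqrt{2/q}\cdot q/40\le1/40$. By Markov's inequality, at least $3m/4$ signals are selected with probability at least $0.9$. Thus $T^{\rm MX}(P_0)\ge2m/3$. \qed

\section{Proof of Proposition~\ref{prop:sqrt}}

\paragraph{The family} Put $L=\lceil e^{\ell/2}\rceil$ and $\eta=\frac14\sqrt{\ell/(mM)}\le\frac14$. The covariates are $U_1,\dots,U_m\in\{\pm1\}$ and one further variable $Z=(Z_1,\dots,Z_L)$, with each $Z_\kappa\in\{\pm1\}^m$. Under $P$ all these signs are independent and fair. The law $P_\kappa$ differs only in that the products $U_jZ_{\kappa,j}$ are i.i.d.\ with mean $2\eta$, independently of $U$.

The response lies in $\{\pm1\}^m$. For $S\subseteq\{1,\dots,m\}$, the mechanisms $K_S$ and $K_{S,\kappa}$ both set $Y_j=U_j$ for $j\in S$. For $j\notin S$, the first draws $Y_j$ as an independent fair sign, and the second sets $Y_j=Z_{\kappa,j}$. The family $\cF$ of all these mechanisms has at most $2^m(L+1)\le e^\ell$ members.

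Put $\gamma=q(1-\eta)$ and $\alpha=2\gamma/(1+\gamma)\le0.4$. The prior $\pi$ draws $K_S$ by leaving each $j$ out of $S$ independently with probability $\alpha$. Then $Y_j\ne U_j$ with probability $\alpha/2$, and a coordinate with $Y_j=U_j$ is null with posterior probability $\gamma$. Let $A$ count the agreeing coordinates, so that $(1-\gamma)\E A=(1-\alpha)m$.

\paragraph{The oracle} Take $\tilde U=-U$, $\tilde Z=Z$, $W_j=(U_j-\tilde U_j)Y_j/2$ for $j\le m$, and $W_{m+1}=0$. The filter selects every agreeing coordinate, and hence all of $S$, when $m-A\le(qm-1)/(1+q)$. For large $C$, this bound exceeds the mean $m\gamma/(1+\gamma)$ of $m-A$ by at least $mq\eta/4$. By Hoeffding's inequality, it is violated with probability at most $\exp(-q^2\eta^2m/8)\le1/m$. So $m\ge T(P)\ge(1-\alpha)m-1\ge m/2$.

\paragraph{A second explanation} Let $Q$ be the following joint law of $S$ and the data. Draw $\kappa$ uniformly, leave each $j$ out of $S$ with probability $\alpha/(1-2\eta)$, and generate the data from $(P_\kappa,K_{S,\kappa})$. Let $Q'$ be obtained from $Q$ by replacing $Z$ in every row with an independent uniform copy.

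Under $Q'$, each coordinate again disagrees with probability $\alpha/2$, so the data have the same law as under $(P,\pi)$. But now, given the data, each $j$ lies outside $S$ with probability at least
\[
\gamma\,\frac{1+2\eta}{1-2\eta}\ge q(1-\eta)(1+4\eta)\ge q(1+2\eta).
\]

Consider the densities, relative to $Q'$, of the $L$ components of $Q$. Given everything except the $Z$'s, they are independent with mean one. Each has second moment at most $2^m(1+4\eta^2)^{m(M-1)}$, where the factor $2^m$ comes from the labeled row. Hence
\[
\chi^2(Q\,\|\,Q')\le e^{m+4\eta^2mM}/L\le e^{m-\ell/4}\le e^{-m}.
\]

\paragraph{Conclusion} Take a valid procedure, and let $R'=|\Sh\cap\{1,\dots,m\}|$ and $\xi=R'/(R'+1)$. Since $R\le R'+1$, FDR control under $Q$ implies $q(1+2\eta)\,\E\xi\le q+e^{-m/2}$, where the mean is under $(P,\pi)$. For large $C$ this gives $\E\xi\le1-\eta$.

Under $(P,\pi)$, the conditional mean of the number of true discoveries given the data is at most $(1-\gamma)\min(R',A)\le(1-\gamma)(A+1)\xi$. As $\E|A-\E A|\le\sqrt m/2$,
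\[
\Pow(P)\le(1-\eta)(1-\alpha)m+1+\sqrt m/2\le T(P)-0.6\,\eta m+2+\sqrt m/2 .
\]
Finally $\eta m=\frac14\sqrt{m\ell/M}$, which dominates the last two terms when $C$ is large. \qed

\section{Proof of Proposition~\ref{prop:crypto}}

One-way functions yield pseudorandom functions \citep{GGM,HILL}. These are efficiently computable maps $f_\kappa:\{\pm1\}^d\to\{\pm1\}$, indexed by $\kappa\in\{0,1\}^d$. For uniform $\kappa$, no polynomial-time algorithm with query access distinguishes $f_\kappa$ from a uniformly random function with non-negligible advantage.

Let $X=(U,Z)$. Under $P_0$, the vector $U$ is uniform on $\{\pm e_1,\dots,\pm e_m\}$, and $Z$ is independent and uniform on $\{\pm1\}^d$. Let $\cF_d$ consist of $K_0(y\mid X)=\sigma(y\sum_jU_j)$ and of all $K_\kappa(y\mid X)=\sigma(yf_\kappa(Z))$. The argument around \eqref{eq:oracle}, with $\omega=1$, gives $T(P_0)\ge2m/3$.

Given query access to a function $g$, generate each row as follows. Draw $Z$ and $J\in\{1,\dots,m\}$ uniformly, set $U=g(Z)e_J$, and draw $Y=y$ with probability $\sigma(yg(Z))$. Run the procedure, and accept with the probability $\rho$ defined in Appendix~\ref{app:lower}.

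If $g=f_\kappa$, the rows are i.i.d.\ with mechanism $K_\kappa$, so the acceptance probability is at most $q$. If $g$ is uniformly random, the data are within total variation $M^22^{-d}$ of a sample from $(P_0,K_0)$. Pseudorandomness therefore forces $\E\rho\le q+o(1)$ under $(P_0,K_0)$. The identity $\mathbf 1\{\Sh\ne\emptyset\}=\rho+V/R$ finishes the proof. \qed

\end{document}
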